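\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}

\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}

\title{Linear forms, sumsets and uniformity for functions on $\Z_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To count the copies of a linear configuration in a dense subset of $\Z_N$, it helps to know which uniformity norm governs the count. Gowers and Wolf showed that the $U^2$ norm does so when the linear forms are square independent and have Cauchy--Schwarz complexity at most 2. Their bound was doubly exponential, and Manners later improved it to a polynomial one. Both proofs are long. We give a short proof, with a polynomial bound. Apart from elementary Fourier analysis, it uses only the Balog--Szemer\'edi--Gowers theorem and the Pl\"unnecke--Ruzsa inequality.
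\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many questions about a set $A\subset\Z_N$ come down to estimating how often some linear configuration occurs in it. Szemer\'edi's theorem for progressions of length 4, for example, concerns the configuration $x,x+d,x+2d,x+3d$. In general one has linear forms $L_j(x)=\sum_{u=1}^sc_{ju}x_u$, $1\leq j\leq r$, with integer coefficients, and one studies the average
\[
\Lambda(f_1,\dots,f_r)=\E_{x\in\Z_N^s}\prod_{j=1}^rf_j(L_j(x)).
\]
If this average is small whenever the $f_j$ are bounded and one of them is small in the uniformity norm $U^k$, we say that $U^k$ \emph{controls} $\Lambda$. Control by $U^2$ is particularly desirable, because it means that a set with no large non-trivial Fourier coefficients contains about as many configurations as a random set of the same density.

Gowers \cite{G} used the Cauchy--Schwarz inequality to show that $U^{k-1}$ controls progressions of length $k$, and Green and Tao \cite{GTlin} extended the argument to general systems. A system has \emph{Cauchy--Schwarz complexity at most $k$} if, for every $i$, the forms $L_j$ with $j\ne i$ can be divided into $k+1$ classes, none of which has $L_i$ in its rational span. Such a system is controlled by $U^{k+1}$. Gowers and Wolf \cite{GW1} discovered that a weaker norm will sometimes do, and conjectured that $U^k$ suffices whenever $L_1^k,\dots,L_r^k$ are linearly independent. When this holds for $k=2$, the system is called \emph{square independent}. The main result of their paper \cite{GW2} is the following case of the conjecture.

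\begin{theorem}\label{gw}
Let $L_1,\dots,L_r$ be square independent and of Cauchy--Schwarz complexity at most 2, and let $\eta>0$. Then there is a constant $c>0$, independent of $N$, such that $|\Lambda(f,\dots,f)|\leq\eta$ for every $f:\Z_N\to[-1,1]$ with $\|f\|_{U^2}\leq c$. One may take $1/c$ to be at most doubly exponential in a power of $1/\eta$.
\end{theorem}

Their proof starts from the inverse theorem for the $U^3$ norm \cite{GTinv}, decomposes $f$ into local quadratic phases, and develops a theory of rank for quadratic forms on Bohr sets. Two other approaches have been found since. Green and Tao \cite{GTreg} used a regularity lemma for nilsequences to prove the conjecture for all $k$, without useful bounds, under a condition on the forms that was later removed by Altman \cite{A}. Manners obtained polynomial bounds for prime $N$, first for six forms in three variables \cite{M1} and then for the whole conjecture \cite{M2}. He needs nothing but the Cauchy--Schwarz inequality, but it takes several layers of formalism to describe the sequence of steps in which it is applied.

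In this paper we shall give a short proof of Theorem \ref{gw}, with $c$ a power of $\eta$. It applies to $r$ different functions and to every $N$: the precise statement is Theorem \ref{main}. In view of Manners's more general theorem, what is new is the proof and not the bound.

To see what is involved, suppose that $N$ is a large prime and $f_j(t)=e^{2\pi i\alpha_jt^2/N}$. Then $\Lambda$ is tiny unless $\sum_j\alpha_jL_j^2=0$, and square independence forces every $\alpha_j$ to be zero. We shall imitate this calculation, using the linear maps $h\mapsto2\alpha_jh$ in place of the quadratics. The advantage is that approximate versions of these maps are easy to find. In \S\ref{averages} we show that if $\Lambda$ is large, then it stays large when each $f_j$ is replaced by a function built from a map $\phi_j$ whose graph has a small difference set. In \S\ref{structure} we use Parseval's identity to find a linear relation between the $\phi_j$, and deduce from square independence that each $\phi_j$ takes few values. The new functions therefore have Fourier transforms of small $\ell_1$ norm, and the theorem follows. At no point do we need to know what the maps $\phi_j$ look like, which is why Bohr sets, ranks and the inverse theorem can all be dispensed with.

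Several of the ingredients are borrowed. Lemma \ref{gowers} is essentially the opening of Gowers's argument for progressions of length 4, and the count in Lemma \ref{lines}(i) comes from the same source \cite[\S\S6--7]{G}. The passage to a dual function in Corollary \ref{replace}, which Manners calls stashing, is the first step in the degree-lowering method of Peluse and Prendiville \cite{PP}. Square independence is used, as in \cite{GW2}, to isolate one form from the others, and an analogy with sums of dilates is pointed out in \cite{M2}.

\section{Uniformity norms and sumsets}

Throughout the paper we fix a system $L_1,\dots,L_r$ as in Theorem \ref{gw} and a number $0<\eta\leq1/2$. We write $X\lesssim Y$, or $Y\gtrsim X$, if $X\leq\eta^{-C}Y$ for an exponent $C$ that depends only on the system. In the conclusion of a lemma, $C$ may also depend on the exponents in the hypotheses. Since $\eta\leq1/2$, this notation absorbs constant factors. A function is \emph{bounded} if its modulus is at most 1 everywhere.

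Let $\omega=e^{2\pi i/N}$. For $f,g:\Z_N\to\C$ we put $\langle f,g\rangle=\E_tf(t)\overline{g(t)}$ and $\hat f(\xi)=\E_tf(t)\omega^{-\xi t}$, and similarly on $\Z_N^s$. Norms of functions are defined using averages, and norms of Fourier transforms using sums. With $\Delta_hf(t)=f(t+h)\overline{f(t)}$, the two uniformity norms we need are given by
\[
\|f\|_{U^2}^4=\sum_\xi|\hat f(\xi)|^4,\qquad
\|f\|_{U^3}^8=\E_{t,h_1,h_2,h_3}\Delta_{h_1}\Delta_{h_2}\Delta_{h_3}f(t)=\E_h\|\Delta_hf\|_{U^2}^4.
\]

If $q$ is a positive integer, then multiplication by $q$ on $\Z_N$ is at most $q$-to-one. Also, $L_j$ maps $\Z_N^s$ onto the subgroup of index $m_j=\gcd(c_{j1},\dots,c_{js},N)$, and $m_j\lesssim1$ because $L_j\ne0$. For large prime $N$, all such factors are equal to 1 and can be ignored.

Our first lemma is the standard consequence of the complexity hypothesis \cite{GTlin,GW1}. We include the proof in order to cover composite $N$.

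\begin{lemma}\label{gvn}
If $f_1,\dots,f_r$ are bounded, then $|\Lambda(f_1,\dots,f_r)|\lesssim\|f_i\|_{U^3}$ for every $i$.
\end{lemma}

\begin{proof}
Divide the other forms into three classes whose spans avoid $L_i$. There are vectors $v_1,v_2,v_3\in\Z^s$ and a positive integer $q$ such that $L_i(v_k)=q$ and every form in the $k$th class vanishes at $v_k$. Replace $x$ by $x+t_1v_1+t_2v_2+t_3v_3$ and average over the $t_k$. For some fixed $x$ we obtain
\[
|\Lambda(f_1,\dots,f_r)|\leq|\E_{t_1,t_2,t_3}f(t_1+t_2+t_3)B_1(t_2,t_3)B_2(t_1,t_3)B_3(t_1,t_2)|,
\]
where the $B_k$ are bounded and $f(t)=f_i(L_i(x)+qt)$. Three applications of the Cauchy--Schwarz inequality, the $k$th of which removes $B_k$ and duplicates $t_k$, bound this by $\|f\|_{U^3}$.

If $W$ is the coset $L_i(x)+q\Z_N$, then $\|f\|_{U^3}^8=\gcd(q,N)^4\|f_i1_W\|_{U^3}^8$. But $1_W$ is an average of functions $\omega^{\xi(t-L_i(x))}$, and multiplication by such a function preserves the $U^3$ norm. Therefore $\|f\|_{U^3}\leq q^{1/2}\|f_i\|_{U^3}$.
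\end{proof}

We shall quote just two results, both of which have short elementary proofs. In them, $X$ is a non-empty finite subset of an Abelian group, $kX$ is its $k$-fold sumset, and $E(X)$ is the number of solutions in $X$ of $x_1-x_2=x_3-x_4$. The first is the Balog--Szemer\'edi--Gowers theorem \cite{BS,G}. (See \cite[Theorem 1.2]{RS} for a version with explicit constants.)

\begin{theorem}\label{bsg}
There is an absolute constant $C_0$ such that if $K\geq2$ and $E(X)\geq|X|^3/K$, then $X$ has a subset $X'$ with $|X'|\geq K^{-C_0}|X|$ and $|X'-X'|\leq K^{C_0}|X'|$.
\end{theorem}

The second is the Pl\"unnecke--Ruzsa inequality (see \cite[Theorem 1.2]{P}).

\begin{theorem}\label{pr}
If $|X-X|\leq K|X|$, then $|kX-lX|\leq K^{k+l}|X|$ for all non-negative integers $k$ and $l$ with $k+l\geq2$.
\end{theorem}

\section{Approximately linear maps and their averages}\label{averages}

The quadratic phase $F(t)=\omega^{\alpha t^2}$ satisfies $F(t)=\omega^{-\alpha h^2}F(t+h)\omega^{-2\alpha ht}$ for every $h$. Our substitute for a quadratic phase is modelled on the average of this identity over $h$.

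\begin{definition}
Let $A\subset\Z_N$, let $\phi:A\to\Z_N$, and let $\Gamma=\{(h,\phi(h)):h\in A\}$ be the graph of $\phi$. We call $\phi$ \emph{approximately linear} if $|A|\gtrsim N$ and $|\Gamma-\Gamma|\lesssim N$. A \emph{$\phi$-average} is a function of the form
\begin{equation}\label{average}
g(t)=\frac1N\sum_{h\in A}\lambda(h)F(t+h)\omega^{-\phi(h)t},
\end{equation}
where $\lambda$ and $F$ are bounded.
\end{definition}

Note that every $\phi$-average is bounded. The next lemma will take the place of the inverse theorem.

\begin{lemma}\label{gowers}
Let $F$ be bounded, with $\|F\|_{U^3}\gtrsim1$. Then there are an approximately linear map $\phi$ and a $\phi$-average $g$ such that $|\langle g,F\rangle|\gtrsim1$.
\end{lemma}

\begin{proof}
Let $\delta=\|F\|_{U^3}^8$ and $w(h,\xi)=|\widehat{\Delta_hF}(\xi)|$. By Parseval's identity, $\sum_\xi w(h,\xi)^2\leq1$ for every $h$, so
\[
\delta=\E_h\sum_\xi w(h,\xi)^4\leq\E_h\max_\xi w(h,\xi).
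\]
Hence there are a set $A_0$ of size at least $\delta N/2$ and a map $\phi:A_0\to\Z_N$ such that $w(h,\phi(h))\geq\delta/2$ for every $h\in A_0$. Choose $\lambda(h)$ of modulus 1 so that $\lambda(h)\widehat{\Delta_hF}(\phi(h))$ is positive, and for each $A\subset A_0$ let $g_A$ be the function given by (\ref{average}). Then
\begin{equation}\label{correlation}
\langle g_A,F\rangle=\frac1N\sum_{h\in A}w(h,\phi(h))\geq\frac{\delta|A|}{2N}.
\end{equation}
In particular, $\|g_{A_0}\|_2\geq\delta^2/4$.

Now let $\Gamma_0$ be the graph of $\phi$, and for $\gamma\in\Z_N^2$ let $\nu(\gamma)$ be the number of ways of writing $\gamma$ as a difference of two points of $\Gamma_0$. Expanding the square and using the Cauchy--Schwarz inequality, we find that
\begin{align*}
\|g_{A_0}\|_2^2&\leq N^{-2}\sum_{h,h'\in A_0}w(h-h',\phi(h)-\phi(h'))\\
&=N^{-2}\sum_\gamma\nu(\gamma)w(\gamma)\leq N^{-3/2}E(\Gamma_0)^{1/2}.
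\end{align*}
Thus $E(\Gamma_0)\gtrsim N^3\geq|\Gamma_0|^3$. By Theorem \ref{bsg}, the restriction of $\phi$ to some set $A\subset A_0$ is approximately linear, and by (\ref{correlation}) we may take $g=g_A$.
\end{proof}

We shall apply this lemma not to $f_i$, but to the function against which $f_i$ is tested in $\Lambda$. This saves us from having to decompose $f_i$.

\begin{corollary}\label{replace}
Let $f_1,\dots,f_r$ be bounded, with $|\Lambda(f_1,\dots,f_r)|\gtrsim1$, and let $1\leq i\leq r$. Then there are an approximately linear map $\phi$ and a $\phi$-average $g$ such that
\[
|\Lambda(f_1,\dots,f_{i-1},g,f_{i+1},\dots,f_r)|\gtrsim1.
\]
\end{corollary}

\begin{proof}
Let $\overline{F(t)}$ be the average of $\prod_{j\ne i}f_j(L_j(x))$ over all $x$ with $L_i(x)=t$, or 0 if there are no such $x$. Then $F$ is bounded, and for every function $f$ we have
\[
\Lambda(f_1,\dots,f_{i-1},f,f_{i+1},\dots,f_r)=m_i\langle f,F\rangle.
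\]
Taking $f=f_i$ shows that $\|F\|_2\gtrsim1$. Taking $f=F$ and applying Lemma \ref{gvn} then shows that $\|F\|_{U^3}\gtrsim\|F\|_2^2\gtrsim1$. Finally, take $f$ to be the function $g$ provided by Lemma \ref{gowers}.
\end{proof}

A quadratic phase with $\alpha=0$ is a character. The corresponding fact about $\phi$-averages is as follows.

\begin{lemma}\label{algebra}
If $\phi$ takes at most $K$ values and $g$ is a $\phi$-average, then $\|\hat g\|_1\leq K$.
\end{lemma}

\begin{proof}
The terms of (\ref{average}) with $\phi(h)=\xi$ contribute $\omega^{-\xi t}\E_h\mu(h)F(t+h)$ for some bounded function $\mu$. The Fourier transform of this contribution has $\ell_1$ norm $\sum_\zeta|\hat\mu(-\zeta)||\hat F(\zeta)|$, which is at most $\|\mu\|_2\|F\|_2\leq1$.
\end{proof}

\section{The structure of the maps when the forms are square independent}\label{structure}

In this section, $\phi_j:A_j\to\Z_N$ is an approximately linear map with graph $\Gamma_j$, and $g_j$ is a $\phi_j$-average, for $j=1,\dots,r$. Our aim is to prove that if $\Lambda(g_1,\dots,g_r)$ is large, then each $\phi_j$ takes few values. We begin with the analogue of the relation $\sum_j\alpha_jL_j^2=0$.

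\begin{lemma}\label{relation}
There exist $a\in\Z_N^r$, $\theta\in\Z_N^s$ and a set $Y\subset\Z_N^s$ of density at least $|\Lambda(g_1,\dots,g_r)|^2$ such that for every $y\in Y$ we have $a_j+L_j(y)\in A_j$ for all $j$, and
\begin{equation}\label{rel}
\sum_{j=1}^rc_{ju}\phi_j(a_j+L_j(y))=\theta_u\qquad(u=1,\dots,s).
\end{equation}
\end{lemma}

\begin{proof}
Write each $g_j$ in the form (\ref{average}), with functions $\lambda_j$ and $F_j$, and extend $\phi_j$ arbitrarily to $\Z_N$. By the triangle inequality,
\[
|\Lambda(g_1,\dots,g_r)|\leq\E_{h_1,\dots,h_r}\prod_j1_{A_j}(h_j)\,\Bigl|\E_x\prod_jF_j(L_j(x)+h_j)\omega^{-\phi_j(h_j)L_j(x)}\Bigr|.
\]
The right-hand side is unchanged if we put $h_j=a_j+L_j(y)$ and average over $a\in\Z_N^r$ and $y\in\Z_N^s$. Fix an $a$ for which the average over $y$ is largest. Let $D$ be the set of $y$ such that $a_j+L_j(y)\in A_j$ for all $j$, let $\Phi(y)\in\Z_N^s$ be the vector whose $u$th coordinate is the left-hand side of (\ref{rel}), and let $P(x)=\prod_jF_j(a_j+L_j(x))$. The average over $x$ is now $\E_xP(x+y)\omega^{-\Phi(y)\cdot x}$, which has modulus $|\hat P(\Phi(y))|$.

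Let $p(\theta)$ be the density in $\Z_N^s$ of the set $\{y\in D:\Phi(y)=\theta\}$. Since $\|\hat P\|_2\leq1$ and $\sum_\theta p(\theta)\leq1$, we conclude that
\[
|\Lambda(g_1,\dots,g_r)|^2\leq\Bigl(\sum_\theta p(\theta)|\hat P(\theta)|\Bigr)^2\leq\sum_\theta p(\theta)^2\leq\max_\theta p(\theta).\qedhere
\]
\end{proof}

When we add up instances of (\ref{rel}), we shall meet points of the sets
\[
S_j=\{c_{j1}\gamma_1+\dots+c_{js}\gamma_s:\gamma_1,\dots,\gamma_s\in\Gamma_j\}\subset\Z_N^2.
\]
The next lemma contains all that we need to know about them. A \emph{vertical line} is a set $\{h\}\times\Z_N$, and a \emph{horizontal line} is a set $\Z_N\times\{\xi\}$.

\begin{lemma}\label{lines}
For each $j$ the following statements hold.

(i) Every vertical line contains $\lesssim1$ points of $S_j$.

(ii) If some horizontal line contains $\gtrsim N$ points of $S_j$, then $\phi_j$ takes $\lesssim1$ values.
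\end{lemma}

\begin{proof}
We have $\Gamma_j+S_j\subset k\Gamma_j-l\Gamma_j$ for some $k$ and $l$ with $k+l=1+\sum_u|c_{ju}|$, so $|\Gamma_j+S_j|\lesssim N$ by Theorem \ref{pr}. If $V\subset S_j$ lies in a vertical line, then its translates by the points of $\Gamma_j$ are disjoint, so $|A_j||V|\lesssim N$. This proves (i). If $V\subset S_j$ lies in a horizontal line, then its translates by points of $\Gamma_j$ with distinct second coordinates are disjoint, so $|\phi_j(A_j)||V|\lesssim N$. This proves (ii).
\end{proof}

Now we use square independence. The idea is to add up $s$ instances of (\ref{rel}), depending on a parameter $h$, in such a way that for $j\ne i$ the resulting point of $S_j$ stays on one vertical line. These points can then hardly move, and that forces the point of $S_i$ to move horizontally.

\begin{proposition}\label{fewvalues}
If $|\Lambda(g_1,\dots,g_r)|\gtrsim1$, then each $\phi_i$ takes $\lesssim1$ values.
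\end{proposition}

\begin{proof}
Fix $i$. By square independence, the $r$ matrices $(c_{ju}c_{jv})_{u,v}$ are linearly independent over $\Q$. So there are an integer matrix $(z_{uv})$ and a positive integer $q$, depending only on the system and on $i$, such that, writing $z_u=(z_{u1},\dots,z_{us})$, we have
\begin{equation}\label{isolate}
\sum_uc_{ju}L_j(z_u)=\sum_{u,v}z_{uv}c_{ju}c_{jv}=
\begin{cases}q&\text{if }j=i,\\0&\text{if }j\ne i.\end{cases}
\end{equation}

Let $a$, $\theta$ and $Y$ be given by Lemma \ref{relation}, and let $\beta\gtrsim1$ be the density of $Y$. If $y_1,\dots,y_s\in\Z_N^s$ are chosen uniformly and independently, then each $h\in\Z_N$ belongs to
\[
H=\{h:y_u+hz_u\in Y\text{ for }u=1,\dots,s\}
\]
with probability $\beta^s$. We may therefore fix $y_1,\dots,y_s$ so that $|H|\geq\beta^sN\gtrsim N$.

For $h\in H$, let $\gamma_{ju}(h)$ be the point of $\Gamma_j$ with first coordinate $a_j+L_j(y_u+hz_u)$, and define $b_j(h)$ and $\psi_j(h)$ by
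\[
(b_j(h),\psi_j(h))=\sum_uc_{ju}\gamma_{ju}(h)\in S_j.
\]
By (\ref{isolate}), $b_j(h)$ is constant if $j\ne i$, while $b_i(h)$ is $qh$ plus a constant. Applying the $u$th equation of (\ref{rel}) at $y=y_u+hz_u$ and summing over $u$, we also have
\begin{equation}\label{sum}
\psi_1(h)+\dots+\psi_r(h)=\theta_1+\dots+\theta_s\qquad(h\in H).
\end{equation}

By Lemma \ref{lines}(i), each $\psi_j$ with $j\ne i$ takes $\lesssim1$ values. By (\ref{sum}) the same is true of $\psi_i$, so $\psi_i$ is constant on a set $H'\subset H$ of size $\gtrsim N$. Since $b_i$ is at most $q$-to-one, the points $(b_i(h),\psi_i(h))$ with $h\in H'$ include $\gtrsim N$ distinct points of $S_i$, all on one horizontal line. The result now follows from Lemma \ref{lines}(ii).
\end{proof}

\section{Proof of the main result}

It remains to put the pieces together.

\begin{theorem}\label{main}
Let $L_1,\dots,L_r$ be a square independent system of integer linear forms of Cauchy--Schwarz complexity at most 2. Then there is a constant $C$, depending only on the system, with the following property. If $N$ is any positive integer, $0<\eta\leq1/2$, and $f_1,\dots,f_r:\Z_N\to\C$ are bounded functions with $|\Lambda(f_1,\dots,f_r)|\geq\eta$, then $\|f_j\|_{U^2}\geq\eta^C$ for every $j$.
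\end{theorem}

\begin{proof}
By symmetry it is enough to treat $j=r$. Apply Corollary \ref{replace} to replace $f_1$, then $f_2$, and so on up to $f_r$. This gives us approximately linear maps $\phi_j$ and $\phi_j$-averages $g_j$ such that, just before and just after the last replacement,
\[
|\Lambda(g_1,\dots,g_{r-1},f_r)|\gtrsim1\qquad\text{and}\qquad|\Lambda(g_1,\dots,g_{r-1},g_r)|\gtrsim1.
\]
The second inequality, together with Proposition \ref{fewvalues} and Lemma \ref{algebra}, shows that $\|\hat g_j\|_1\lesssim1$ for every $j$. Expanding $g_1,\dots,g_{r-1}$ as Fourier series in the first inequality, we therefore find $\zeta\in\Z_N^s$ such that
\[
|\E_xf_r(L_r(x))\omega^{-\zeta\cdot x}|\gtrsim1.
\]
This average is the sum of $\hat f_r(\xi)$ over all $\xi$ such that $c_{ru}\xi=\zeta_u$ for every $u$. There are at most $m_r\lesssim1$ such $\xi$, so $\|f_r\|_{U^2}\geq\|\hat f_r\|_\infty\gtrsim1$.
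\end{proof}

Taking all the $f_j$ equal to $f$, we obtain Theorem \ref{gw} with $c=\min(\eta,1/2)^{C+1}$.

We end with two remarks. First, for prime $N$ it makes no difference if the hypotheses on a given system are interpreted modulo $N$ rather than over $\Q$. The two interpretations agree for all but finitely many primes, and for those primes one can use the trivial bound $|\Lambda(f_1,\dots,f_r)|\leq\|f_j\|_\infty\leq N\|f_j\|_{U^2}$. Secondly, our exponent $C$ depends on the coefficients of the forms, through the length of the sumsets in Lemma \ref{lines}. Manners \cite[Theorem 1.7]{M1} has shown that some dependence on the coefficients is unavoidable.

\end{document}
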